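\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Positive loops and closed Reeb orbits via holomorphic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albers, Fuchs and Merry proved that a loop of contactomorphisms whose contact Hamiltonian has small oscillation forces a closed Reeb orbit, with period between the averaged minimum and maximum of the Hamiltonian. We give a short proof with the same constants, both for arbitrary closed contact manifolds and for Liouville fillable ones. The Rabinowitz action functional and SFT compactness are replaced by Gromov's perturbed holomorphic spheres and an elementary estimate for cylinders in a stretched collar.
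\end{abstract}

\maketitle

\section{Introduction}

Positive loops of contactomorphisms entered contact geometry through the work of Eliashberg and Polterovich on orderability \cite{EP00}, and they are the source of the squeezing constructions in \cite{EKP06}. Casals, Presas and Sandon \cite{CPS16} showed that on an overtwisted $3$-manifold such a loop cannot be arbitrarily small. Albers, Fuchs and Merry \cite{AFM17} then compared the size of a loop with the periods of closed Reeb orbits, and deduced $L^\infty$-contact systolic inequalities. The purpose of this article is to give a simpler proof of their main theorem.

Let $(\Sigma,\xi)$ be a closed connected contact manifold with contact form $\alpha$, Reeb vector field $R$ and Reeb flow $\theta_t$. Write $S^1=\R/\Z$. A \emph{closed Reeb orbit of period} $\eta\in\R$ is a loop $y:S^1\to\Sigma$ with $\dot y=\eta R(y)$. As in \cite{AFM17}, the period may be zero or negative. For a free homotopy class $\nu$, let $\wp(\alpha,\nu)\in(0,\infty]$ be the infimum of the positive periods of closed Reeb orbits in $\nu$. The class of contractible loops is called $\nu_0$.

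Let $\varphi=\{\varphi_t\}_{t\in S^1}$ be a loop of contactomorphisms with $\varphi_0=\id$. Its contact Hamiltonian $h_t$ and its conformal factor $\rho_t$ are given by
\[
h_t\circ\varphi_t=\alpha\big(\tfrac{d}{dt}\varphi_t\big),\qquad \varphi_t^*\alpha=\rho_t\alpha .
\]
The loop is \emph{positive} if $h>0$, \emph{non-negative} if $h\ge0$, and \emph{non-trivial} if $h\not\equiv0$. We write $\nu_\varphi$ for the free homotopy class of $t\mapsto\varphi_t(x)$, and put $\varrho(\varphi):=\min_{x,t}\rho_t(x)\in(0,1]$ and
\[
\|h\|_+:=\int_0^1\max h_t\,dt,\qquad \|h\|_-:=\int_0^1\min h_t\,dt,\qquad \|h\|_{\osc}:=\|h\|_+-\|h\|_- .
\]

\begin{thm}[Albers--Fuchs--Merry]\label{thm:main}
If $0<\|h\|_{\osc}<\varrho(\varphi)\,\wp(\alpha,\nu_0)$, then the class $\nu_\varphi$ contains a closed Reeb orbit whose period $\eta$ satisfies
\[
\|h\|_-<\eta\le\|h\|_+ .
\]
Moreover, $\wp(\alpha,\nu_\varphi)\le\|h\|_+$ holds for every non-trivial non-negative loop with $\|h\|_{\osc}<\varrho(\varphi)\,\wp(\alpha,\nu_0)$.
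\end{thm}

When $\alpha$ has no contractible closed Reeb orbit of positive period, the upper bound on $\|h\|_{\osc}$ holds automatically. Thus positive loops on hypertight contact manifolds cannot have arbitrarily small Hamiltonians.

\subsection*{Fillable contact manifolds}
In the presence of a filling the conformal factor is not needed.

\begin{thm}[Albers--Fuchs--Merry]\label{thm:fill}
Let $(\Sigma,\xi)$ be the boundary of a Liouville domain $W$, let $\alpha$ be any contact form for the cooriented structure $\xi$, and take free homotopy classes in $W$. Then Theorem \ref{thm:main} holds with $\varrho(\varphi)$ replaced by $1$.
\end{thm}

\begin{rem}
In the fillable case, \cite{AFM17} explicitly redefines only $\nu_0$ as a class in $W$. The proof there works with loops that are contractible in the filling, so it too identifies the class of the orbit in $W$ rather than in $\Sigma$. We have made this part of the statement.
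\end{rem}

\subsection*{Earlier work}
The proof in \cite{AFM17} finds the orbit as a critical point of a perturbed Rabinowitz action functional. It needs the compactness theorem \cite[Theorem 2.9]{AF10}, which bounds the Lagrange multiplier, and a version of SFT compactness for degenerate contact forms \cite[Theorem 5.3]{AFM15}. It also needs Morse--Bott Fredholm theory in weighted spaces and an analysis of broken flow lines. We know of no other proof in this generality. Related inequalities follow from spectral invariants in symplectic cohomology when $\Sigma$ has a suitable filling; see Cant \cite{Can24} and the references there. Translated points on arbitrary closed contact manifolds are studied by Oh \cite{Oh22} by means of contact instantons.

\subsection*{Scheme of the proof}
We solve Floer's equation on the sphere $S^2$, for a compactly supported Hamiltonian which is switched on along a cylinder of length $n$ and vanishes for half of the time $t\in S^1$. During that half, we choose the almost complex structure so that the Reeb direction has squared length of order $1/n$ near the hypersurface $\Sigma\times\{1\}$ of the symplectisation. Some circle in the cylinder has energy of order $1/n$. In the limit, this circle follows the Hamiltonian flow for half of the time, and during the other half it can move only in the Reeb direction. This motion does the job of the Lagrange multiplier.

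One estimate, Theorem \ref{thm:collar}, confines the spheres to a compact set and also keeps the Reeb half of the circle near $\Sigma\times\{1\}$. Its proof uses little more than the Cauchy--Schwarz inequality and the Arzel\`a--Ascoli theorem. The only analysis that we quote is textbook material \cite{MS12}: compactness and Fredholm theory on a closed domain, and the mean value inequality.

\begin{rem}
Several ingredients are borrowed. Perturbed spheres with a long neck go back to Gromov \cite{Gro85}; see \cite[Section 9.1]{MS12}. Separating the Reeb and Hamiltonian parts in time is due to Albers and Frauenfelder \cite{AF10}, and Theorem \ref{thm:loop} is a version of their leaf-wise intersection theorem. The cutoff \eqref{eq:K} is Shelukhin's \cite{She17}. From \cite{AFM17} we take the passage from a loop to a non-negative path, the identification of the homotopy class, and the use of a point constraint to obtain a strict inequality. The structures $J_\eps$ below describe ordinary neck stretching inside a fixed collar; Fish and Hofer \cite{FH20} use a degeneration of this kind to find periodic orbits. Theorem \ref{thm:collar} is an instance of Hofer's principle \cite{Hof93} that holomorphic curves which travel far in a symplectisation produce Reeb orbits. What we add is the domain-dependent stretching at the rate $1/n$, and the direct proof of Theorem \ref{thm:collar}.
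\end{rem}

\section{Preliminaries}

We prove the two theorems together. Let $S\Sigma=\Sigma\times(0,\infty)$ be the symplectisation, with points $(x,r)$ and Liouville form $\lambda=r\alpha$. For Theorem \ref{thm:main} put $M=S\Sigma$. For Theorem \ref{thm:fill} let $(M,\lambda)$ be the completion of $W$; it contains $(S\Sigma,r\alpha)$ for every choice of $\alpha$. In both cases $\wp:=\wp(\alpha,\nu_0)$ is the infimum of the positive periods of closed Reeb orbits that are contractible in $M$.

Put $\omega=d\lambda$ and define Hamiltonian vector fields by $\omega(X_H,\cdot)=-dH$. On $S\Sigma$ we have
\begin{equation}\label{eq:euler}
\lambda(X_H)=r\,\partial_rH .
\end{equation}
All almost complex structures are compatible with $\omega$, and $|v|^2=\omega(v,Jv)$.

\begin{defn}
A \emph{collar} is a set $U=\Sigma\times(a,b)$ with $0<a<b<\infty$. Its \emph{height function} is the Lipschitz function $r_U:M\to[a,b]$ which equals $\min\{\max\{r,a\},b\}$ on $S\Sigma$ and equals $a$ on $M\setminus S\Sigma$.
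\end{defn}

\begin{defn}
Fix a $d\alpha$-compatible complex structure $j$ on $\xi$, with norm $|w|_\xi^2=d\alpha(w,jw)$, and let $\pi$ be the projection onto $\xi$ along $R$ and $\partial_r$. For a positive number or function $\eps$, define $J_\eps$ on $S\Sigma$ by $J_\eps|_\xi=j$ and $J_\eps\partial_r=R/\eps$. The associated metric is
\begin{equation}\label{eq:metric}
|v|^2=\eps^{-1}dr(v)^2+\eps\,\alpha(v)^2+r\,|\pi v|_\xi^2 .
\end{equation}
In particular $|dr(v)|\le\sqrt\eps\,|v|$.
\end{defn}

Regard the Riemann sphere as $S^2=(\R\times S^1)\cup\{\pm\infty\}$, with coordinates $z=(s,t)$. Consider the following data:
\begin{itemize}
\item a smooth compactly supported function $K:S^1\times M\to[0,\infty)$ with $\|K\|_+\le E$;
\item a smooth compactly supported function $\beta:\R\to[0,1]$ which is first non-decreasing and then non-increasing;
\item a smooth family $\{J_z\}_{z\in S^2}$ of almost complex structures on $M$, and a point $p\in M$.
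\end{itemize}
We study smooth maps $u:S^2\to M$ which satisfy
\begin{equation}\label{eq:floer}
\partial_su+J_{s,t}(u)\big(\partial_tu+\beta(s)X_{K_t}(u)\big)=0,\qquad u(-\infty)=p .
\end{equation}
Tangent vectors at $u(z)$ are measured with $J_z$. To $u$ we associate the smooth one-form
\[
\Theta_u:=u^*\lambda+\beta(s)K_t(u)\,dt
\]
on $S^2$.

\begin{lem}\label{lem:energy}
Every solution of \eqref{eq:floer} satisfies
\begin{equation}\label{eq:dTheta}
d\Theta_u=\big(|\partial_su|^2+\beta'(s)K_t(u)\big)\,ds\wedge dt .
\end{equation}
Moreover $\int_{\R\times S^1}|\partial_su|^2\,ds\,dt\le E$, and $\big|\int_\Gamma\Theta_u\big|\le E$ for every embedded circle $\Gamma\subset S^2$.
\end{lem}

\begin{proof}
Since $J\partial_su=\partial_tu+\beta X_{K_t}$, we have $|\partial_su|^2=\omega(\partial_su,\partial_tu)+\beta\,dK_t(\partial_su)$, which gives \eqref{eq:dTheta}. The integral of $\beta'K_t(u)$ over any region is at least $-E$. Now apply Stokes' theorem to $S^2$, and to each of the two discs bounded by $\Gamma$.
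\end{proof}

We need two standard facts. The first is Gromov's existence argument \cite{Gro85}, which we recall. The underlying analysis is in \cite[Chapters 3, 4 and 8]{MS12}.

\begin{thm}\label{thm:gromov}
Suppose that the solutions of \eqref{eq:floer} for the Hamiltonians $\tau K$, $\tau\in[0,1]$, all take values in one compact subset of $M$. Then there is a solution for $\tau=1$.
\end{thm}

\begin{proof}
Let $\mathcal M$ be the space of pairs $(\tau,u)$ where $u$ is a null-homotopic solution for $\tau K$. The energy is bounded by Lemma \ref{lem:energy}, and no spheres bubble off because $\omega$ is exact. So $\mathcal M$ is compact. It is the zero set of a Fredholm section over the product of $[0,1]$ with the space of null-homotopic $W^{1,q}$-maps, $q>2$, sending $-\infty$ to $p$. By Riemann--Roch, the index for fixed $\tau$ is zero.

For $\tau=0$ the energy vanishes, so the constant map is the only solution. The kernel of its linearisation consists of the $J_z(p)$-holomorphic maps $S^2\to T_pM$ that vanish at $-\infty$. These have zero energy too, so the linearisation is invertible. If there were no solution for $\tau=1$, a small generic perturbation of the section over $0<\tau<1$ would turn $\mathcal M$ into a compact one-manifold with exactly one boundary point.
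\end{proof}

The second fact is the mean value inequality \cite[Lemma 4.3.1]{MS12}. For a fixed $J$ and a compact set $N\subset M$ there are $\hbar,c_0>0$ such that every $J$-holomorphic map $u$ from the unit disc $D$ to $N$ satisfies
\begin{equation}\label{eq:mvi}
\int_D|du|^2<\hbar\quad\Longrightarrow\quad|du(0)|^2\le c_0\int_D|du|^2 .
\end{equation}

The next result takes the place of SFT compactness. It says that the mean height of a holomorphic cylinder in a stretched collar is almost constant. We prove it in Section \ref{sec:collar}.

\begin{thm}\label{thm:collar}
Let $U=\Sigma\times(a,b)$ be a collar, let $0<E<a\wp$, and let $\sigma>0$. The following holds for all sufficiently small constants $\eps>0$. Let $I$ be an interval and $u:I\times S^1\to M$ a smooth map such that
\begin{enumerate}
\item $u$ is $J_\eps$-holomorphic on $u^{-1}(U)$, and $\int_{u^{-1}(U)}u^*\omega\le E$;
\item each loop $\gamma=u(s,\cdot)$ that lies in $U$ is contractible in $M$ and has $\big|\int\gamma^*\lambda\big|\le E$.
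\end{enumerate}
Then the mean height $F(s):=\int_0^1r_U(u(s,t))\,dt$ satisfies $\sup F-\inf F\le\sigma$.
\end{thm}

\section{Proof of the main theorem}

We first produce a loop consisting of a Reeb arc and a Hamiltonian arc. Because $\min h_t$ need not be smooth in $t$, we allow Hamiltonians that are merely \emph{continuous in time}. By this we mean that $K$ and all its derivatives along $M$ are continuous on $S^1\times M$.

\begin{thm}\label{thm:loop}
Let $U=\Sigma\times(1-\delta,1+\delta)$ be a collar and let $0<E<(1-\delta)\wp$. Let $K:S^1\times M\to[0,\infty)$ be continuous in time, with all $K_t$ supported in a compact set $Q\subset M$. Assume that
\begin{enumerate}
\item[(a)] $\|K\|_+\le E$, and $K_t=0$ for $t$ in a neighbourhood of $[0,\frac12]\subset S^1$;
\item[(b)] $\int_0^1K_t(p)\,dt>0$ for some $p\in\Sigma\times\{1\}$;
\item[(c)] if $M=S\Sigma$, then $r\wp>E$ on $Q$.
\end{enumerate}
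Then there are a contractible $W^{1,2}$-loop $\gamma:S^1\to M$ with $\gamma([0,\frac12])\subset U$ and a function $\mu\in L^2([0,\frac12])$ such that
\begin{equation}\label{eq:gamma}
\dot\gamma=\mu\,R(\gamma)\ \text{ on }[0,\tfrac12],\qquad \dot\gamma=-X_{K_t}(\gamma)\ \text{ on }[\tfrac12,1],
\end{equation}
and such that the action $\mathcal A(\gamma):=\int\gamma^*\lambda+\int_0^1K_t(\gamma)\,dt$ lies in $(0,E]$.
\end{thm}

\begin{proof}
Choose a collar $U_+=\Sigma\times(a_+,b_+)$ whose closure lies above $Q\cup\overline U$. If $M=S\Sigma$, use (c) to choose also a collar $U_-=\Sigma\times(a_-,b_-)$ with $a_-\wp>E$ whose closure lies below $Q\cup\overline U$. In the fillable case, ignore all references to $U_-$. Fix $\eps>0$ so small that
\begin{equation}\label{eq:eps}
6\sqrt{\eps E}\le\delta/4,
\end{equation}
and that Theorem \ref{thm:collar} applies to $U$ with $\sigma=\delta/4$ and to $U_\pm$ with $\sigma=(b_\pm-a_\pm)/2$. Fix an almost complex structure $J$ on $M$ which equals $J_\eps$ near the closures of these collars.

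For each integer $n\ge3$ we choose data for \eqref{eq:floer} as follows, with $p$ as in (b).
\begin{itemize}
\item Let $K^n\ge0$ be a mollification of $K$ in $t$. We arrange that $K^n$ satisfies (a), is supported in $Q$, and converges uniformly to $K$ together with its derivatives along $M$.
\item Let $\beta_n$ rise from $0$ to $1$ on $[0,1]$, independently of $n$, equal $1$ on $[1,n+1]$, and fall to $0$ on $[n+1,n+2]$.
\item Let $\eps_n:S^2\to[\eps/n,\eps]$ be smooth, with
\[
\eps_n=\eps\ \text{ outside }(1,n+1)\times(0,\tfrac12),\qquad \eps_n=\eps/n\ \text{ on }[2,n]\times[\tfrac18,\tfrac38].
\]
Define $J^n_z$ by changing the parameter $\eps$ of $J$ near $\overline U$ to $(1-\zeta)\eps+\zeta\eps_n(z)$. Here $\zeta$ is a cutoff function equal to $1$ on $U$ and supported in a slightly larger collar.
\end{itemize}
Thus $J^n_z=J_{\eps_n(z)}$ on $U$ and $J^n_z=J_\eps$ on $U_\pm$. Also $J^n_z=J$ on all of $M$ whenever $\eps_n(z)=\eps$.

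\medskip\noindent\textbf{Step 1:} \emph{There are solutions $u_n$ for these data, with images in a fixed compact set.}

Let $u$ solve \eqref{eq:floer} for $(\tau K^n,\beta_n,J^n)$, where $\tau\in[0,1]$. Suppose that $U_+$ or $U_-$ separates some point $u(z_1)$ from $p=u(-\infty)$. Identify $S^2\setminus\{-\infty,z_1\}$ biholomorphically with $\R\times S^1$. The Hamiltonian vanishes on the separating collar $U_\pm$, so on $u^{-1}(U_\pm)$ the map $u$ is $J_\eps$-holomorphic and $\Theta_u=u^*\lambda$. Lemma \ref{lem:energy} therefore gives both hypotheses of Theorem \ref{thm:collar}. But the mean height tends to $a_\pm$ at one end of the cylinder and to $b_\pm$ at the other, contrary to our choice of $\sigma$.

Hence $u$ avoids $\{r>b_+\}$, and it avoids $\{r<a_-\}$ if $M=S\Sigma$. The rest of $M$ is compact, and Theorem \ref{thm:gromov} provides $u_n$.

\medskip\noindent\textbf{Step 2:} \emph{There is $t_n\in[\frac18,\frac38]$ such that $|r_U(u_n(s,t_n))-1|\le\delta/2$ for all $s\in[-1,n+1]$.}

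On $\{s\le0\}$ the map $u_n$ is $J$-holomorphic and $\Theta_{u_n}=u_n^*\lambda$. So Theorem \ref{thm:collar} applies to this half-cylinder and the collar $U$. Since $F(s)\to r_U(p)=1$ as $s\to-\infty$, we get $|F(s)-1|\le\delta/4$ for $s\le0$.

By the energy bound we can choose $s_n'\in[-1,0]$ and $t_n\in[\frac18,\frac38]$ with
\[
\int_0^1|\partial_tu_n(s_n',t)|^2\,dt\le E,\qquad\int_\R|\partial_su_n(s,t_n)|^2\,ds\le4E .
\]
Note that $\int_{-1}^{n+1}\eps_n(s,t_n)\,ds\le5\eps$. By \eqref{eq:metric} and Cauchy--Schwarz, $r_U\circ u_n$ varies by at most $\sqrt{\eps E}$ on the circle $\{s_n'\}\times S^1$, and by at most $\sqrt{20\eps E}$ on the segment $[-1,n+1]\times\{t_n\}$. The segment meets the circle, so by \eqref{eq:eps} all values on the segment are within $\delta/4$ of $F(s_n')$. The claim follows.

\medskip\noindent\textbf{Step 3:} \emph{Construction of $\gamma$.}

Choose $s_n\in[1,n+1]$ with $\int_0^1|\partial_su_n(s_n,t)|^2\,dt\le E/n$, and consider the contractible loop $\gamma_n:=u_n(s_n,\cdot)$. By \eqref{eq:floer},
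\[
\int_0^1|\dot\gamma_n+X_{K^n_t}(\gamma_n)|^2\,dt\le E/n .
\]
On $[0,\frac12]$ the Hamiltonian vanishes, so $r_U\circ\gamma_n$ varies there by at most $\sqrt{\eps E}\le\delta/4$. By Step 2, $\gamma_n([0,\frac12])\subset\{|r-1|\le3\delta/4\}$. We may therefore use \eqref{eq:metric} and $\eps/n\le\eps_n\le\eps$ to obtain
\begin{equation}\label{eq:slice}
\int_0^{1/2}\Big(\frac{dr(\dot\gamma_n)^2}{\eps}+\frac{\eps}{n}\,\alpha(\dot\gamma_n)^2+r\,|\pi\dot\gamma_n|_\xi^2\Big)dt+\int_{1/2}^1|\dot\gamma_n+X_{K^n_t}(\gamma_n)|^2\,dt\le\frac En ,
\end{equation}
where the last norm is that of the fixed structure $J$.

Thus $\alpha(\dot\gamma_n)$ is bounded in $L^2([0,\frac12])$, while $dr(\dot\gamma_n)$, $\pi\dot\gamma_n$ and $\dot\gamma_n+X_{K^n_t}$ tend to zero in $L^2$ on their respective intervals. Together with Step 1, this shows that a subsequence of $\gamma_n$ converges uniformly and weakly in $W^{1,2}$. The limit $\gamma$ is contractible, maps $[0,\frac12]$ into $U$, and satisfies \eqref{eq:gamma}. The action passes to such limits, so Lemma \ref{lem:energy} gives
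\[
\mathcal A(\gamma)=\lim_{n\to\infty}\int_{\{s_n\}\times S^1}\Theta_{u_n}\le E .
\]

\medskip\noindent\textbf{Step 4:} \emph{The action of $\gamma$ is positive.}

Integrating \eqref{eq:dTheta} over the disc $\{s\le s_n\}$ gives
\[
\int_{\{s_n\}\times S^1}\Theta_{u_n}\ \ge\ \int_{\{s\le1\}}|\partial_su_n|^2\,ds\,dt+\int_{[0,1]\times S^1}\beta_n'(s)K^n_t(u_n)\,ds\,dt .
\]
Both terms on the right are non-negative. If $\mathcal A(\gamma)\le0$, then both tend to zero. Recall that $J^n_z=J$ on $\{s\le1\}$ and that $u_n$ is $J$-holomorphic on the disc $\{s\le0\}$. By \eqref{eq:mvi}, $u_n$ converges uniformly to $p$ on the smaller disc $\{s\le-1\}$. Since $\partial_su_n\to0$ in $L^2([-1,1]\times S^1)$, integration in $s$ shows that the distance from $u_n$ to $p$ tends to zero in $L^2([-1,1]\times S^1)$. The second term therefore converges to $\int_0^1K_t(p)\,dt$, which is positive by (b). This is a contradiction.
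\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:fill}]
Put $c:=\|h\|_{\osc}$, and assume first that $c>0$. After a monotone reparametrisation, $\varphi_t=\id$ for $t$ near $[0,\frac12]\subset S^1$. This changes none of $\|h\|_\pm$, $\varrho(\varphi)$ and $\nu_\varphi$. Define
\[
m(t):=\int_0^t\min h_{t'}\,dt',\qquad\psi_t:=\theta_{-m(t)}\circ\varphi_t .
\]
The path $\psi_t$ is $C^1$ in $t$ and has conformal factor $\rho_t$. Its contact Hamiltonian is $k_t=h_t\circ\theta_{m(t)}-\min h_t$, so $k\ge0$ and $\|k\|_+=c$. Its lift $\Psi_t(x,r)=(\psi_t(x),r/\rho_t(x))$ to $S\Sigma$ is generated by $H_t=rk_t$, and $\Psi_t^{-1}$ is generated by $-H_t\circ\Psi_t$.

Let $\delta\in(0,\frac12)$ be so small that $E:=(1+2\delta)c$ is less than $(1-2\delta)\varrho(\varphi)\wp$ if $M=S\Sigma$, and less than $(1-\delta)\wp$ in the fillable case. Let $\chi:(0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[1-\delta,1+\delta]$, and supported in $(1-2\delta,1+2\delta)$. Following \cite{She17}, set
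\begin{equation}\label{eq:K}
K_t:=\big(\chi(r)H_t\big)\circ\Psi_t ,
\end{equation}
extended by zero to $M$. With $U=\Sigma\times(1-\delta,1+\delta)$, we have $K_t=H_t\circ\Psi_t$ on the open set $\Psi_t^{-1}(U)$, and this function is homogeneous of degree one in $r$. In view of \eqref{eq:euler}:
\begin{equation}\label{eq:traj}
\text{the trajectory of $-X_{K_t}$ starting at $w\in U$ is $\Psi_t^{-1}(w)$, and along it $\lambda(X_{K_t})=K_t$.}
\end{equation}

We check the hypotheses of Theorem \ref{thm:loop}. In both cases $E<(1-\delta)\wp$, and (a) is clear. On the support of $K_t$ we have $r\ge(1-2\delta)\rho_t(x)\ge(1-2\delta)\varrho(\varphi)$, which gives (c). If (b) failed, then the non-negative functions $K_t$ would vanish on $\Sigma\times\{1\}$, and so would their differentials. Then \eqref{eq:traj} would give $\psi_t\equiv\id$, contradicting $c>0$.

Let $\gamma$ be the loop given by Theorem \ref{thm:loop}. Write $\gamma(0)=(x,r_0)$ and $\ell:=\int_0^{1/2}\mu\,dt$. By \eqref{eq:gamma} and \eqref{eq:traj},
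\[
\gamma(t)=\Psi_t^{-1}\big(\theta_\ell(x),r_0\big)\ \text{ for }t\in[\tfrac12,1],\qquad\text{and}\qquad\mathcal A(\gamma)=r_0\ell .
\]
Consequently
\begin{equation}\label{eq:ell}
0<\ell\le\frac{1+2\delta}{1-\delta}\,c .
\end{equation}
Put $\eta:=\|h\|_-+\ell$. Since $\psi_1^{-1}=\theta_{\|h\|_-}$ and $\gamma(1)=\gamma(0)$, we have $\theta_\eta(x)=x$. So $t\mapsto\theta_{\eta t}(x)$ is a closed Reeb orbit of period $\eta$.

We next determine its class. The projection of $\gamma$ to $\Sigma$ is the image of a path from $(0,0)$ to $(1,\eta)$ under the map $[0,1]\times\R\to\Sigma$, $(t,\tau)\mapsto\varphi_t^{-1}(\theta_\tau(x))$. Straightening this path shows that $y(t):=\varphi_t^{-1}(\theta_{\eta t}(x))$ is contractible in $M$. Our orbit is the diagonal of the torus $(t,t')\mapsto\varphi_t(y(t'))$, so it is homotopic to the concatenation of $y$ and $t\mapsto\varphi_t(x)$. It therefore lies in $\nu_\varphi$.

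If $\ell\le c$ for some $\delta$, this is the required orbit. Otherwise \eqref{eq:ell} shows that $\ell\to c$ as $\delta\to0$. A subsequence of the orbits then converges to an orbit in $\nu_\varphi$ of period $\|h\|_+>\|h\|_-$. This proves the first assertion.

Finally let $\varphi$ be non-trivial and non-negative. If $c>0$, the orbit just found has period $\eta>\|h\|_-\ge0$. If $c=0$, then $\varphi_t=\theta_{m(t)}$, and every point lies on an orbit in $\nu_\varphi$ of period $\|h\|_+>0$. In either case $\wp(\alpha,\nu_\varphi)\le\|h\|_+$.
\end{proof}

\section{The collar estimate}\label{sec:collar}

If the mean height of a cylinder changes by a definite amount, then one of its circles is close to a closed Reeb orbit. The bound $E<a\wp$ forces the period to be zero, and an isoperimetric inequality excludes this case too.

\begin{proof}[Proof of Theorem \ref{thm:collar}]
As $\sigma$ is arbitrary, it suffices to prove the bound $3\sigma$. Suppose that for a sequence $\eps\to0$ there are maps $u$ satisfying (1) and (2) with $\sup F-\inf F>3\sigma$. We suppress their dependence on $\eps$. Put $C:=E/\sigma$; the constants $C_i$ below are also independent of $\eps$.

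\medskip\noindent\textbf{Step 1:} \emph{Choice of a circle.}

Let $Z_s:=\{t\in S^1\mid u(s,t)\in U\}$ and $e(s):=\int_{Z_s}|\partial_tu|^2\,dt$. Then $\int_Ie\,ds\le E$ by (1). On $u^{-1}(U)$ the equation $\partial_tu=J_\eps\partial_su$ gives $dr(\partial_su)=\eps\,\alpha(\partial_tu)$. The function $F$ is locally Lipschitz, and for almost every $s$
\begin{equation}\label{eq:Fprime}
F'(s)=\eps\int_{Z_s}\alpha(\partial_tu)\,dt,\qquad\text{so that}\qquad|F'(s)|\le\sqrt{\eps\,e(s)} .
\end{equation}
Let $S:=\{s\in I\mid a+\sigma<F(s)<b-\sigma\}$. The image of $F$ is a subinterval of $[a,b]$ of length greater than $3\sigma$, so $F(S)$ has length greater than $\sigma$. Hence $C\int_S|F'|\,ds>E\ge\int_Se\,ds$. We can thus fix $s\in S$ at which \eqref{eq:Fprime} holds and
\begin{equation}\label{eq:good}
e(s)<C\,|F'(s)| .
\end{equation}

By \eqref{eq:Fprime} and \eqref{eq:good}, $e(s)<C^2\eps$. So $r_U$ varies by at most $\sqrt{\eps\,e(s)}<C\eps$ along the loop $u(s,\cdot)$. As soon as $C\eps<\sigma$, the condition $s\in S$ implies that this loop lies in $U$. Write it as $(x(t),r(t))$ and put $T:=\int x^*\alpha$. Then $F'(s)=\eps T$, and \eqref{eq:metric} and \eqref{eq:good} give
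\[
\eps\int_0^1\alpha(\dot x)^2\,dt+a\int_0^1|\pi\dot x|_\xi^2\,dt<C\eps\,|T| .
\]
Since $T^2\le\int_0^1\alpha(\dot x)^2\,dt$, we conclude that
\begin{equation}\label{eq:bounds}
0<|T|<C,\qquad\|\alpha(\dot x)\|_{L^2}<C,\qquad\|\pi\dot x\|_{L^2}^2\le\frac Ca\,\eps\,|T| .
\end{equation}
Moreover $\big|\int_0^1r\,\alpha(\dot x)\,dt-r(0)T\big|\le C^2\eps$, so hypothesis (2) yields
\begin{equation}\label{eq:T}
a\,|T|\le E+C^2\eps .
\end{equation}

\medskip\noindent\textbf{Step 2:} \emph{Along a subsequence, $T\to0$.}

Slide $x$ along the Reeb flow so that its Reeb speed becomes constant:
\[
y(t):=\theta_{g(t)}(x(t)),\qquad g(t):=Tt-\int_0^t\alpha(\dot x)\,dt' .
\]
Since $g(0)=g(1)=0$, this is a loop homotopic to $x$. It satisfies $\dot y=TR(y)+d\theta_{g(t)}(\pi\dot x)$, and in particular $\int y^*\alpha=T$. By \eqref{eq:bounds} we have $|g|\le2C$, and hence, for a fixed metric on $\Sigma$,
\begin{equation}\label{eq:y}
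\|\dot y-TR(y)\|_{L^2}^2\le C_1\,\eps\,|T| .
\end{equation}
By Arzel\`a--Ascoli, along a subsequence $T\to T_*$ and $y$ converges uniformly to a closed Reeb orbit of period $T_*$. This orbit is contractible in $M$ by (2), and $|T_*|\le E/a<\wp$ by \eqref{eq:T}. Therefore $T_*=0$.

\medskip\noindent\textbf{Step 3:} \emph{The contradiction.}

By \eqref{eq:y}, the length $L$ of $y$ satisfies $L^2\le C_2(T^2+\eps|T|)$, which tends to zero. So $y$ eventually lies in a fixed small coordinate ball. Along $y$, the form $\alpha$ differs by $O(L)$ from a form with constant coefficients, whose integral over $y$ vanishes. Thus
\[
|T|=\Big|\int y^*\alpha\Big|\le C_3L^2\le C_2C_3\,|T|\,\big(|T|+\eps\big).
\]
Since $T\ne0$ by \eqref{eq:bounds}, this gives $1\le C_2C_3(|T|+\eps)$. That is impossible, because $T$ and $\eps$ both tend to zero.
\end{proof}

\begin{thebibliography}{AFM17}

\bibitem[AF10]{AF10} P.~Albers and U.~Frauenfelder, \emph{Leaf-wise intersections and Rabinowitz Floer homology}, J. Topol. Anal. \textbf{2} (2010), 77--98.

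\bibitem[AFM15]{AFM15} P.~Albers, U.~Fuchs and W.~J.~Merry, \emph{Orderability and the Weinstein conjecture}, Compos. Math. \textbf{151} (2015), 2251--2272.

\bibitem[AFM17]{AFM17} P.~Albers, U.~Fuchs and W.~J.~Merry, \emph{Positive loops and $L^\infty$-contact systolic inequalities}, Selecta Math. (N.S.) \textbf{23} (2017); arXiv:1602.01383.

\bibitem[Can24]{Can24} D.~Cant, \emph{Remarks on eternal classes in symplectic cohomology}, arXiv:2410.03914.

\bibitem[CPS16]{CPS16} R.~Casals, F.~Presas and S.~Sandon, \emph{Small positive loops on overtwisted manifolds}, J. Symplectic Geom. \textbf{14} (2016).

\bibitem[EKP06]{EKP06} Y.~Eliashberg, S.~S.~Kim and L.~Polterovich, \emph{Geometry of contact transformations and domains: orderability versus squeezing}, Geom. Topol. \textbf{10} (2006), 1635--1747.

\bibitem[EP00]{EP00} Y.~Eliashberg and L.~Polterovich, \emph{Partially ordered groups and geometry of contact transformations}, Geom. Funct. Anal. \textbf{10} (2000), 1448--1476.

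\bibitem[FH20]{FH20} J.~W.~Fish and H.~Hofer, \emph{Almost existence from the feral perspective and some questions}, arXiv:2006.16351.

\bibitem[Gro85]{Gro85} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[Hof93]{Hof93} H.~Hofer, \emph{Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three}, Invent. Math. \textbf{114} (1993), 515--563.

\bibitem[MS12]{MS12} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc. Colloq. Publ. \textbf{52}, 2012.

\bibitem[Oh22]{Oh22} Y.-G.~Oh, \emph{Contact instantons, anti-contact involution and proof of Shelukhin's conjecture}, arXiv:2212.03557.

\bibitem[She17]{She17} E.~Shelukhin, \emph{The Hofer norm of a contactomorphism}, J. Symplectic Geom. \textbf{15} (2017); arXiv:1411.1457.

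\end{thebibliography}

\end{document}
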